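# Universal Next-Token Prediction with a Single Transformer of Fixed Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lempel–Ziv algorithm learns every stationary ergodic source from one trajectory, whereas known transformer constructions for learning Markov chains in context are tailored to a given order. We prove that a single softmax transformer with two blocks, whose weights depend only on the vocabulary size, learns every stationary source, and that no transformer with one block does. With a third block, it also attains Rissanen's lower bound, including the constant, for Markov sources of arbitrary unknown order with positive transition probabilities.

## 1 Introduction

Much of the theory of in-context learning is developed for Markov data. A document is drawn from an unknown chain, and the network has to infer the transition probabilities from the tokens it has read. Transformers are known to represent the $r$-gram estimator [8, 23, 9], smoothed versions of it [5], and context-tree weighting [31]. In each of these results, the order of the chain or an upper bound on it is fixed first, and the network is designed afterwards.

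Information theory reverses the quantifiers. One algorithm compresses every stationary ergodic source to its entropy rate [32], and one algorithm attains the optimal redundancy for all finite orders at once [29]. Language models are strong general-purpose compressors [6], and Basu, Choraria and Varshney [3] asked whether transformers have the universal prediction property. Their answer covers a model fitted to the source, provided that the order does not exceed the attention span. To our knowledge, the question has remained open in the form in which Lempel–Ziv answers it:

> Is there one transformer, with finitely many weights fixed in advance, that learns every stationary source in context?

Such a network must use ever longer contexts without gaining parameters. Nagler's analysis of a fixed one-layer transformer [21] gives reason for doubt: the variance vanishes with the context length, but the predictor does not localize, as a vanishing bias would require.

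In this work, we answer the question affirmatively and determine the required depth. Two blocks give universality for stationary sources (Theorem 1) and, with another positional encoding, for individual sequences (Theorem 3). One block never suffices, and neither does a bounded positional encoding (Theorem 4). Three blocks attain the optimal redundancy for all Markov sources with positive transition probabilities (Theorem 2). The best previous construction with this guarantee for context trees of depth $D$ has $D+2$ blocks and a number of heads that grows with $D$ [31].

The proof builds on an idea of Kong, Dexheimer and Schmidt-Hieber [17]. In their analysis of a two-factor language model, one attention layer gathers the recent tokens and a second one evaluates a Gaussian Nadaraya–Watson estimator along the document. They work with a finite order, a uniformly ergodic chain and an architecture that grows with the document length. We apply the estimator to an embedding of the entire past, so that a shrinking bandwidth plays the role of a growing order. A deterministic counting lemma replaces the mixing assumption. For the optimal constant, we apply the estimator a second time, to its own predictions.

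Sections 2 and 3 introduce the prediction problem and the architecture. Section 4 contains the risk bounds, Section 5 explains the main ideas, and Section 6 reviews related work. The appendices give the complete proofs.

### 1.1 Notation

The vocabulary is $[W]=\{1,\dots,W\}$ with $W\ge2$, and $x_s^t=(x_s,\dots,x_t)$. We write $\mathbf e_a$ for the standard basis vectors of $\mathbb R^W$ and set $\bar{\mathbf e}=(1/W,\dots,1/W)^\top$. The $a$-th entry of a probability vector $\mathbf p$ is $p(a)$, and inequalities between vectors hold entrywise. Logarithms are natural, $x_+=\max(x,0)$, and $\tilde O$ hides powers of $\log t$. A sequence is *negligible* if it is $O(t^{-j})$ for every $j$. Constants $c,C>0$ may change from line to line.

## 2 Statistical modeling of universal prediction

### 2.1 Background

A predictor that conditions on the last $r$ tokens has a nonvanishing bias whenever the source has longer memory. Increasing $r$ with the sample size removes the bias, but every context is then estimated from fewer observations. We therefore separate two goals. The first is consistency without assumptions on the memory. No convergence rate can hold in this generality [28]. The second is to lose nothing, to first order, if the source happens to have finitely many parameters.

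### 2.2 Data generating process

A *source* is a stationary process $(X_t)_{t\in\mathbb Z}$ with values in $[W]$. Let $\mathcal F_t=\sigma(X_s:s\le t)$ and
$$G_t(a)=\mathbb P(X_{t+1}=a\mid\mathcal F_t),\qquad h=-\mathbb E\log G_0(X_1),$$
so that $h$ is the entropy rate. A *predictor* $\mathbf p$ assigns to each string $x_1^t$ a probability vector $\mathbf p_t$. Its excess risk at time $t$ and its cumulative loss are
$$R_t(\mathbf p)=\mathbb E\,\mathrm{KL}(\mathbf G_t\,\|\,\mathbf p_t),\qquad \mathcal L_n(\mathbf p)=-\sum_{t=0}^{n-1}\log p_t(X_{t+1}).$$

**Definition 1.** A predictor is *universal* if

- (U1) $R_t(\mathbf p)\to0$ for every source, and
- (U2) $\mathcal L_n(\mathbf p)/n\to h$ almost surely for every ergodic source.

Rates are derived under the following condition.

**Assumption 1.** For some $r\ge1$ and $\gamma>0$, the vector $\mathbf G_t$ is a function of $X_{t-r+1}^t$ and all its entries are at least $\gamma$.

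Under Assumption 1, we denote by $m$ the number of distinct values of $\mathbf G_t$. The predictor knows neither $r$, $\gamma$ nor $m$.

## 3 The transformer function class

**Definition 2 (Causal attention).** An attention layer with $H$ heads and matrices $U_i,V_i\in\mathbb R^{N\times N}$ maps states $\mathbf h_0,\mathbf h_1,\ldots\in\mathbb R^N$ to
$$\mathbf h_t+\sum_{i=1}^H\sum_{s=0}^t\frac{\exp(\mathbf h_s^\top U_i\mathbf h_t)}{\sum_{s'=0}^t\exp(\mathbf h_{s'}^\top U_i\mathbf h_t)}\,V_i\mathbf h_s,\qquad t=0,1,\dots$$

**Definition 3 (Transformer block).** A block is an attention layer followed by finitely many gated layers $\mathbf h\mapsto\mathbf h+A_3\big((A_1\mathbf h)_+\odot A_2\mathbf h\big)$. These act on each position separately, and $\odot$ is the entrywise product.

The gated layer is the ReGLU unit of [27].

**Definition 4 (Transformer).** The input is preceded by a start token $x_0=0$. The initial states are $\mathbf E(x_t)+\mathbf q_t$, where $\mathbf E:\{0,\dots,W\}\to\mathbb R^N$ is the embedding and $(\mathbf q_t)_{t\ge0}$ is the positional encoding. A finite number of blocks produces final states $\mathbf h_t$. For a matrix $D\in\mathbb R^{W\times N}$, the *softmax readout* is $\mathbf p_t=\operatorname{softmax}(D\mathbf h_t)$. The *linear readout* is $\mathbf p_t=D\mathbf h_t$, and is admissible if this is always a probability vector.

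The same weights are used for all $t$. We call $\mathbf q_t=(t,\log(t+1),0,\dots,0)^\top$ the *index encoding*. Its two coordinates supply a linear recency bias as in [22] and a logarithmic scaling of the attention scores, related to that in [4].

## 4 Risk bounds

**Theorem 1.** *For every $W$, there is a transformer with two blocks, index encoding and linear readout that is universal. Under Assumption 1, its risk is $\tilde O(1/t)$.*

**Theorem 2.** *For every $W$, there is a transformer $\mathbf p^*$ with three blocks, index encoding and linear readout that is universal and, for every source satisfying Assumption 1, has risk*
$$R_t(\mathbf p^*)=\frac{m(W-1)}{2t}+O(t^{-6/5}).$$

Both networks have dimension $N=O(W)$ and at most two heads per block. Both theorems also hold for the softmax readout, after adding one block with $W$ heads. The implicit constants in the rates depend on the source.

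**Corollary 1.** *Under Assumption 1, the redundancy of $\mathbf p^*$ is*
$$\mathbb E\mathcal L_n(\mathbf p^*)-H(X_1^n)=\frac{m(W-1)}2\log n+O(1).$$

*Proof.* Use $\mathbb E\mathcal L_n=nh+\sum_{t<n}R_t$ and $H(X_1^n)=nh+O(1)$. ∎

The leading term cannot be improved. Fix a partition of $[W]^r$ into $m$ classes. The chains whose transition probabilities are constant on each class form a family with $m(W-1)$ parameters. By Rissanen's converse [24, 25], for any predictor and Lebesgue-almost every parameter, the limit superior of the redundancy divided by $\log n$ is at least $m(W-1)/2$.

For a context tree with $S$ leaves, context-tree weighting [30] guarantees the constant $S(W-1)/2$. We always have $m\le S$, and the gap can be large. If the next token depends only on the token $r$ steps back, then $m\le W$ but $S=W^r$. On the other hand, context-tree weighting has explicit bounds for every $n$ and every sequence, while Corollary 1 is asymptotic and in expectation.

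The next result makes no stochastic assumption.

**Theorem 3.** *For every $W$, there is a transformer $\mathbf p$ with two blocks, linear readout and a positional encoding with seven nonzero coordinates such that, for every fixed $r$,*
$$\max_{x_1^n}\ \sup_{g}\ \Big[-\sum_{t=0}^{n-1}\log p_t(x_{t+1})+\sum_{t=r}^{n-1}\log g\big(x_{t+1}\mid x_{t-r+1}^t\big)\Big]=O\Big(\frac n{\log^2n}\Big),$$
*where $g$ ranges over all transition kernels of order $r$.*

Markov predictors of increasing order attain the finite-state compressibility of any sequence [32, 10]. This transformer therefore has the same asymptotic guarantee for individual sequences as the Lempel–Ziv algorithm.

**Theorem 4.** *Consider a transformer with either readout. Suppose that (i) it has one block and an arbitrary positional encoding, or (ii) it has any number of blocks and a bounded positional encoding. Then there is a source satisfying Assumption 1 with*
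$$\limsup_{n\to\infty}\frac1n\sum_{t<n}R_t>0.$$

For the linear readout, two blocks are thus necessary and sufficient for universality. We do not know whether two blocks suffice for the softmax readout, or for the exact constant in Theorem 2. Our results concern what a transformer can compute, and make no claim about the weights found by training.

**Remark 1.** Theorems 1 and 2 do not rely on infinite precision. On $t$ tokens, all states are polynomially bounded in $t$, so every layer has a polynomial Lipschitz constant. Computing with $O(\log t)$ bits therefore reproduces the output up to an error $t^{-3}$.

### 4.1 Proof of the risk bounds

We prove Theorems 1 and 2 here. Theorems 3 and 4 are proved in Appendices D and E. Set
$$\rho=\frac1{4W},\qquad b_t=4+\log(t+1),\qquad\tau_t=b_t^2,\qquad Z_t=\sum_{s=1}^t\rho^{t-s}x_s,$$
with $Z_0=Z_{-1}=0$. For a query $\mathbf y$ and keys $\mathbf k_1,\dots,\mathbf k_t$, define the Nadaraya–Watson estimator with one pseudo-observation,
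$$\mathrm{NW}_t\big(\mathbf y;(\mathbf k_s)\big)=\frac{\bar{\mathbf e}+\sum_{s=1}^t\exp(-\tau_t\|\mathbf y-\mathbf k_s\|_2^2)\,\mathbf e_{x_s}}{1+\sum_{s=1}^t\exp(-\tau_t\|\mathbf y-\mathbf k_s\|_2^2)}.\tag{1}$$
Its entries are at least $1/(W(t+1))$. We use it three times:
$$\hat{\mathbf p}_t=\mathrm{NW}_t\big(Z_t;(Z_{s-1})\big),\qquad\check{\mathbf p}_t=\mathrm{NW}_t\big(Z_{t-1};(Z_{s-1})\big),\qquad\tilde{\mathbf p}_t=\mathrm{NW}_t\big(\hat{\mathbf p}_t;(\check{\mathbf p}_s)\big).$$
Finally, let
$$v_t=\sum_{a=1}^W\Big(b_t\big(\hat p_t(a)-\tilde p_t(a)\big)-\hat p_t(a)\Big)_+,\qquad\mathbf p_t^*=\hat{\mathbf p}_t+\big(1-W(t+1)v_t\big)_+\,(\tilde{\mathbf p}_t-\hat{\mathbf p}_t).\tag{2}$$

We say that $\mathbf p$ *follows* $\mathbf p'$ if $\mathbf p_t\ge c\,\mathbf p_t'$ for a constant $c>0$ and $\max_{x_1^t}\|\mathbf p_t-\mathbf p'_t\|_\infty\to0$. It follows $\mathbf p'$ *closely* if this maximum is $O(1/t)$. Both relations are reflexive and transitive.

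**Proposition 1.** *With index encoding and linear readout, $\hat{\mathbf p}$ is computed by two blocks and $\mathbf p^*$ by three blocks. In both cases, one further block with softmax readout yields a predictor that follows the original one closely.*

**Proposition 2.** *Every predictor that follows $\hat{\mathbf p}$ is universal.*

**Proposition 3.** *Suppose Assumption 1 holds. If $\mathbf p$ follows $\hat{\mathbf p}$ closely, then $R_t(\mathbf p)=\tilde O(1/t)$. If $\mathbf p$ follows $\mathbf p^*$ closely, then $R_t(\mathbf p)=m(W-1)/(2t)+O(t^{-6/5})$.*

*Proof of Theorems 1 and 2.* By the three propositions, it remains to show that $\mathbf p^*$ follows $\hat{\mathbf p}$. If $W(t+1)v_t\ge1$, then $\mathbf p_t^*=\hat{\mathbf p}_t$. Otherwise $v_t\le\hat p_t(a)$ for all $a$, and hence
$$b_t\big(\hat p_t(a)-\tilde p_t(a)\big)\le\hat p_t(a)+v_t\le2\hat p_t(a).$$
As $\mathbf p_t^*$ is a convex combination of $\hat{\mathbf p}_t$ and $\tilde{\mathbf p}_t$, in both cases $\mathbf p_t^*\ge(1-2/b_t)\hat{\mathbf p}_t\ge\hat{\mathbf p}_t/2$. Both vectors sum to one, so $\|\mathbf p_t^*-\hat{\mathbf p}_t\|_\infty\le2/b_t$. ∎

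## 5 Proof sketch of the upper bounds

The digits of $Z_t$ are the past tokens in reverse order. Two such numbers are close exactly when the two pasts share a long suffix. The kernel in $\hat{\mathbf p}_t$ therefore compares contexts up to a length $k\asymp\log\log t$, although no weight refers to this length.

The difficulty is that a general source need not mix, and that $\mathbf G_t$ need not be a continuous function of $Z_t$. The kernel weights can then concentrate on unrepresentative positions. We show that this is rare on every sequence. Among the bad times with a given context, consider the last one. It gives substantial weight to all the earlier ones, so its normalizing sum bounds their number. This yields a weak-type inequality for the bias and an exponential tail for the loss (Lemma 2).

The estimator $\hat{\mathbf p}_t$ is inefficient for Markov sources, because it splits the data among too many contexts. However, $\check{\mathbf p}_s$ identifies the law that generated $X_s$ up to an error $\tilde O(s^{-1/2})$. The bandwidth $1/b_t$ is much larger than this error and much smaller than the distance between two different laws. The third block consequently averages almost uniformly over all tokens generated by the current law. This is the estimate one would use if the partition were known. The gate in (2) preserves universality on all other sources.

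## 6 Related work

Statistical induction heads were studied in [8]. Rajaraman et al. [23] represent the $r$-gram estimator with three layers and one head, and Ekbote et al. [9] with two layers. The encoding of a context by geometric weights appears in [23]. D'Angelo et al. [5] analyze soft context matching and obtain pseudo-counts from a start token, as we do in (1). Zhou, Tian and Diggavi [31] implement context-tree weighting and observe that two trained layers already come close to it. Theorem 1 is consistent with this observation. All these constructions depend on the order or on a bound for it.

Experiments show that meta-trained transformers approach Bayesian predictors for various source families [13, 11]. The guarantees for non-Markovian data in [1] concern networks trained on the source itself, in a limit of growing input windows.

Universal predictors for stationary processes are classical [2, 20], and standard local averaging rules can fail to be strongly consistent [14]. Lemma 2 is an analogue, for arbitrary sequences, of the covering arguments for kernel regression with independent data [7]. Chains with shared transition probabilities are known as sparse Markov chains [16]. Using a first prediction as the context for a second one resembles secondary symbol estimation in practical compressors [19].

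One-layer transformers are known to fail at the induction head task [26]. The proof of Theorem 4(i) adapts the sign-pattern method of Kozachinskiy et al. [18] to an average-case problem. Theorem 4(ii) is an application of Hahn's sensitivity argument [15].

## A Construction of the Transformer

*Proof of Proposition 1.* The initial state holds the constant $1$, the flag $\beta_t=\mathbb I(t=0)$, the vector $\mathbf e_{x_t}$ (with $\mathbf e_0=\mathbf 0$), and the numbers $t$ and $\log(t+1)$. All other coordinates are zero, and each is written at most once. We use two operations.

*Arithmetic.* For linear forms $\ell_1,\ell_2$ of the state, a gated layer can write $(\ell_1)_+$ or $\ell_1\ell_2=(\ell_1)_+\ell_2-(-\ell_1)_+\ell_2$. A block can therefore evaluate any fixed expression built from sums, products and positive parts.

*Kernel smoothing.* Suppose that every position $t$ stores $\mathbf y_t$, $\mathbf k_t$ and $\tau_t$. Using arithmetic, store also
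$$(1-\beta_t)\big(1,\mathbf k_t,\|\mathbf k_t\|_2^2\big)\qquad\text{and}\qquad\tau_t\big(-\|\mathbf y_t\|_2^2,\,2\mathbf y_t,\,-1\big).$$
The inner product of the first vector at position $s$ and the second at position $t$ is $-(1-\beta_s)\tau_t\|\mathbf y_t-\mathbf k_s\|_2^2$. A head with these scores and values $\mathbf e_{x_s}+\beta_s\bar{\mathbf e}$ outputs (1) exactly.

The first block has one head, with scores $-s\log\rho-\beta_s\log(1-\rho)$ and values $x_s/(1-\rho)$. Since
$$\frac1{1-\rho}+\sum_{s=1}^t\rho^{-s}=\frac{\rho^{-t}}{1-\rho},$$
position $s\ge1$ receives the weight $(1-\rho)\rho^{t-s}$, and the head outputs $Z_t$. Then $Z_{t-1}=(Z_t-x_t)/\rho$ is a linear form of the state. Two heads in the second block compute $\hat{\mathbf p}_t$ and $\check{\mathbf p}_t$. One head in the third block computes $\tilde{\mathbf p}_t$, and its gated layers evaluate (2). In total, $O(W)$ coordinates are used.

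For the softmax readout, let $\mathbf p_t$ be either output and set $\mu_a=tp_t(a)\in[0,t]$. Add a block whose $a$-th head has scores $2s\mu_a-s^2$ and values $\log(s+1)$, and call its output $y_a$. Its weights are proportional to $e^{-(s-\mu_a)^2}$, and these numbers sum to at least $e^{-1/4}$. Moreover,
$$|\log(s+1)-\log(\mu_a+1)|\le\frac{|s-\mu_a|}{\min(s,\mu_a)+1}\le\frac{|s-\mu_a|\,(1+|s-\mu_a|)}{\mu_a+1}.$$
Hence $|y_a-\log(\mu_a+1)|\le C/(\mu_a+1)$. This gives $e^{y_a}=\mu_a+O(1)$ and $e^{-C}\le e^{y_a}/(\mu_a+1)\le e^C$. Consequently, $\mathbf p'_t=\operatorname{softmax}(\mathbf y)$ satisfies $\|\mathbf p_t'-\mathbf p_t\|_\infty=O(1/t)$ and
$$p_t'(a)\ge e^{-2C}\,\frac{tp_t(a)+1}{t+W}\ge\frac{e^{-2C}}W\,p_t(a).\qquad∎$$

## B Universality of the Nadaraya–Watson Estimator

### B.1 Auxiliary results

**Lemma 1.** *Let $0<\rho\le1/(4W)$, $z=\sum_{i\ge0}\rho^id_i$ and $z'=\sum_{i\ge0}\rho^id_i'$, with digits in $\{0,\dots,W\}$. If $d_i=d_i'$ for all $i<\ell$, then $|z-z'|\le2W\rho^\ell$. If $d_\ell\ne d_\ell'$, then $|z-z'|\ge\rho^\ell/2$.*

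*Proof.* The first claim follows from the geometric series. For the second, let $\ell'\le\ell$ be the first index with different digits. Then $|z-z'|\ge\rho^{\ell'}\big(1-W\rho/(1-\rho)\big)\ge\rho^\ell/2$. ∎

To treat (U1) and (U2) together, we consider a family of windows. Fix a large $n$ and let
$$I=\{n,\dots,2n-1\},\qquad I'=\{-2n,\dots,2n-1\}.$$
To each $u\in I$, attach a starting point $o_u\le0$ with $u-o_u\le3n$. A superscript $u$ marks a prediction computed from the tokens $X_{o_u+1}^u$. Then
$$\hat{\mathbf p}^u=\frac1{S_u}\Big(\bar{\mathbf e}+\sum_{s=o_u}^{u-1}K_u(s)\,\mathbf e_{X_{s+1}}\Big),\qquad S_u=1+\sum_{s=o_u}^{u-1}K_u(s).$$
Here $K_u(s)\in[0,1]$ is the kernel weight that compares the past at time $s$ with the past at time $u$, both padded with zeros at all times up to $o_u$. The kernel parameter lies in $[\tau_n,\tau_{3n}]\subset[\tau_n,2\tau_n]$.

Let $k=k(n)$ be the smallest integer with $8W^2\tau_n\rho^{2k}\le1$. Then $k=O(\log\log n)$ and $W^k=O(\log n)$. Write $c_s=X_{s-k+1}^s$. Lemma 1 gives
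$$K_u(s)\ge e^{-1}\qquad\text{if }c_s=c_u\text{ and }s\ge o_u+k,\tag{3}$$
$$K_u(s)\le\exp(-\tau_n\rho^{2\ell}/4)\qquad\text{if }X_{s-\ell}\ne X_{u-\ell}\text{ for some }0\le\ell<n.\tag{4}$$
Padding does not affect (4), because a zero digit also differs from $X_{u-\ell}$.

For words $c\ne c'$ in $[W]^k$ whose longest common suffix has length $\ell$, let $\kappa(c,c')=\exp(-\tau_n\rho^{2\ell}/4)$, and let $\kappa(c,c)=1$. Then $K_u(s)\le\kappa(c_s,c_u)$. At most $W^i$ words share a suffix of length $k-i$ with $c'$. By the minimality of $k$,
$$\sum_{c\in[W]^k}\kappa(c',c)\le1+\sum_{i\ge1}W^i\exp\Big(-\frac{\rho^{2-2i}}{32W^2}\Big)=:C_0<\infty.\tag{5}$$

**Lemma 2.** *There is a constant $C_1=C_1(W)$ such that, for large $n$, every sequence of tokens, every $\lambda>0$ and all numbers $f_s\ge0$,*

- *(a)* $\#\{u\in I:S_u\le\lambda\}\le e\lambda W^k$,
- *(b)* $\#\{u\in I:\sum_sK_u(s)f_s>\lambda S_u\}\le eC_0\lambda^{-1}\sum_{s\in I'}f_s$,
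- *(c)* $\#\{u\in I:\hat p^u(X_{u+1})\le\lambda\}\le C_1\lambda n$.

*Proof.* Let $B\subset I$ be a nonempty set on which $c_u$ equals a fixed word $c$, and let $v=\max B$. Since $o_v+k\le n$, inequality (3) gives
$$|B|\le1+e\sum_{s\in B\setminus\{v\}}K_v(s)\le eS_v.\tag{6}$$

For (a), let $B$ consist of the counted indices with word $c$. Then $|B|\le e\lambda$, and we sum over $c$.

For (b), the analogous choice gives $|B|\le e\lambda^{-1}\sum_{s\in I'}\kappa(c_s,c)f_s$. Sum over $c$ and use (5).

For (c), let $B$ consist of the counted indices with $c_u=c$ and $X_{u+1}=a$. All terms of the sum in (6) appear in the numerator of $\hat p^v(a)$, so
$$|B|\le eWS_v\,\hat p^v(a)\le eW\lambda\Big(1+\sum_{s\in I'}\kappa(c_s,c)\Big).$$
Summing over $c$ and $a$ gives the bound $eW^2\lambda(W^k+4C_0n)$. ∎

The vectors $\boldsymbol\xi_s=\mathbf e_{X_{s+1}}-\mathbf G_s$ are martingale differences with entries in $[-1,1]$.

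**Lemma 3.** *For every source, outside an event of negligible probability,*
$$\sup_{z\in[0,2W]}\Big\|\sum_{s=0}^{t-1}e^{-\tau_t(z-Z_s)^2}\boldsymbol\xi_s\Big\|_\infty\le2\sqrt t\log t.$$

*Proof.* Fix $z$ and a coordinate. As $Z_s$ is $\mathcal F_s$-measurable, Azuma's inequality bounds the probability that the absolute value of the sum exceeds $\sqrt t\log t$ by $2e^{-(\log t)^2/2}$. The sum is $tb_t$-Lipschitz in $z$. Take a union bound over the coordinates and a grid of mesh $1/(tb_t)$. ∎

### B.2 Proof of Proposition 2

Let $\mathbf p$ follow $\hat{\mathbf p}$. Fix $r\ge1$ and $\eta\in(0,1)$. Let $\mathbf G_s^{(r)}$ be the conditional law of $X_{s+1}$ given $X_{s-r+1}^s$, and set
$$\epsilon_r=\mathbb E\,\mathrm{KL}\big(\mathbf G_0\,\|\,\mathbf G_0^{(r)}\big),\qquad f_s=\|\mathbf G_s-\mathbf G_s^{(r)}\|_\infty,\qquad\bar f_n=\frac1n\sum_{s\in I'}f_s.$$
We have $\epsilon_r=H(X_1\mid X_{1-r}^0)-h\to0$ as $r\to\infty$, and $\mathbb Ef_0\le\sqrt{\epsilon_r}$ by Pinsker's inequality. Below, $C$ does not depend on $r$, $\eta$ or $n$, and $o(1)$ terms are deterministic for fixed $r$ and $\eta$.

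*Step 1: Estimation error.* Decompose
$$S_u\big(\hat{\mathbf p}^u-\mathbf G_u^{(r)}\big)=\big(\bar{\mathbf e}-\mathbf G_u^{(r)}\big)+\sum_sK_u(s)\Big[\boldsymbol\xi_s+\big(\mathbf G_s-\mathbf G_s^{(r)}\big)+\big(\mathbf G_s^{(r)}-\mathbf G_u^{(r)}\big)\Big].\tag{7}$$
The last difference vanishes unless the two pasts disagree at a lag below $r$. By (4), its total contribution is at most $3n\exp(-\tau_n\rho^{2r}/4)$, which is at most one for large $n$.

Let $\Omega_n$ be the event that the bound of Lemma 3 holds for all $n$ windows. By stationarity, its complement has negligible probability. On $\Omega_n$,
$$\|\hat{\mathbf p}^u-\mathbf G_u^{(r)}\|_\infty\le\frac{2+2\sqrt{3n}\log(3n)}{S_u}+\frac1{S_u}\sum_sK_u(s)f_s.$$
Put $\delta_u=\|\mathbf p^u-\mathbf G_u^{(r)}\|_\infty\le1$. Apply Lemma 2(a) with $\lambda=n^{3/4}$ and Lemma 2(b) with $\lambda=\eta^2$. Since $\mathbf p$ follows $\hat{\mathbf p}$, on $\Omega_n$,
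$$\frac1n\sum_{u\in I}\delta_u\le o(1)+\eta^2+eC_0\eta^{-2}\bar f_n.$$

*Step 2: Logarithmic loss.* Let $P_u=p^u(X_{u+1})$ and $\Lambda_u=\big(\log\big(G_u^{(r)}(X_{u+1})/P_u\big)\big)_+$. If $P_u>\eta$, then $\Lambda_u\le\delta_u/\eta$. In any case, $\Lambda_u\le\log(1/P_u)\le\log(Cn)$. By Lemma 2(c) and $\mathbf p\ge c\hat{\mathbf p}$, the fraction of $u\in I$ with $P_u\le\lambda$ is at most $C\lambda$ for all $\lambda>0$. Therefore
$$\frac1n\sum_{u\in I}\log(1/P_u)\,\mathbb I(P_u\le\eta)\le\int_0^\infty C\min(\eta,e^{-y})\,dy=C\eta\log(e/\eta).$$
Together with Step 1, this shows that on $\Omega_n$,
$$\frac1n\sum_{u\in I}\Lambda_u\le o(1)+C\eta\log(e/\eta)+C\eta^{-3}\bar f_n.\tag{8}$$
Write $\Psi(r,\eta)=C\eta\log(e/\eta)+4C\eta^{-3}\sqrt{\epsilon_r}$. This tends to zero if first $r\to\infty$ and then $\eta\to0$.

*Step 3: Proof of (U1).* Given $t$, choose $n=\lfloor t/2\rfloor$ and $o_u=u-t$. All windows have length $t$. By stationarity, $\mathbb E\Lambda_u$ does not depend on $u$, and $R_t(\mathbf p)\le\epsilon_r+\mathbb E\Lambda_u$. Take expectations in (8), and use $\Lambda_u\le\log(Cn)$ outside $\Omega_n$. This gives $\limsup_tR_t(\mathbf p)\le\epsilon_r+\Psi(r,\eta)$, and (U1) follows.

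*Step 4: Proof of (U2).* Choose $o_u=0$ and let $n$ run through the powers of two. By the Borel–Cantelli lemma, almost surely $\Omega_n$ holds eventually. By the ergodic theorem, $\bar f_n\to4\mathbb Ef_0$. Summing (8) over the dyadic intervals gives $\limsup_TT^{-1}\sum_{u<T}\Lambda_u\le2\Psi(r,\eta)$.

The ergodic theorem also gives $-T^{-1}\sum_{u<T}\log G_u^{(r)}(X_{u+1})\to h+\epsilon_r$. Letting $r\to\infty$ and then $\eta\to0$ along sequences, we obtain $\limsup_T\mathcal L_T(\mathbf p)/T\le h$ almost surely.

Conversely, $\prod_{u<T}p_u(X_{u+1})/G_u(X_{u+1})$ is a nonnegative supermartingale, and hence almost surely bounded. Since $-T^{-1}\sum_{u<T}\log G_u(X_{u+1})\to h$, we get $\liminf_T\mathcal L_T(\mathbf p)/T\ge h$. ∎

## C Proofs for Markov Sources

*Proof of Proposition 3.* Constants may now depend on the source, and $t$ is large. Let $\boldsymbol\theta_1,\dots,\boldsymbol\theta_m$ be the distinct values of $\mathbf G_t$. Define $J_t$ by $\mathbf G_t=\boldsymbol\theta_{J_t}$, and let $\pi_j=\mathbb P(J_t=j)>0$. Within $r$ steps, any word of length $r$ is produced with probability at least $\gamma^r$. Doeblin's argument therefore gives
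$$\big|\mathbb P(J_{s+i}=j\mid\mathcal F_s)-\pi_j\big|\le(1-\gamma^r)^{\lfloor i/r\rfloor}.\tag{9}$$
All predictors in the proposition have entries at least $c/t$. Events of negligible probability thus contribute a negligible amount to the risk.

*Step 1: The second block.* Let $k=k(t)$ and cut $X_1^{t-1}$ into consecutive segments of length $k$. Given the past, each segment equals a prescribed word with probability at least $\gamma^k\ge(\log t)^{-C}$. By Chernoff's inequality and a union bound, outside an event of negligible probability, every word of length $k$ occurs at least $t(\log t)^{-C}$ times. By (3), the denominators of $\hat{\mathbf p}_t$ and $\check{\mathbf p}_t$ are then at least $t(\log t)^{-C}$.

We apply (7) with $\mathbf G_s=\mathbf G_s^{(r)}$. Lemma 3 is uniform in the query, so the same calculation applies to $Z_t$ and to $Z_{t-1}$. Hence the event
$$A_t=\Big\{\max\big(\|\hat{\mathbf p}_t-\mathbf G_t\|_2,\ \|\check{\mathbf p}_t-\mathbf G_{t-1}\|_2\big)\le t^{-1/2}\log^Ct\Big\}$$
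fails with negligible probability. The first claim follows from $\mathrm{KL}(\mathbf G\|\mathbf p)\le\sum_a(G(a)-p(a))^2/p(a)$ and $G_t(a)\ge\gamma$.

*Step 2: The weights of the third block.* Let $w_s=\exp(-\tau_t\|\hat{\mathbf p}_t-\check{\mathbf p}_s\|_2^2)$. We work on the intersection of the events $A_s$ with $t^{1/4}\le s\le t$, which fails with negligible probability. For $s$ in this range, there are two cases.

- If $J_{s-1}=J_t$, then $1-w_s\le4\tau_t(\log t)^{2C}/s$.
- If $J_{s-1}\ne J_t$, then $\|\hat{\mathbf p}_t-\check{\mathbf p}_s\|_2\ge\frac12\min_{i\ne j}\|\boldsymbol\theta_i-\boldsymbol\theta_j\|_2$, and so $w_s\le e^{-c\tau_t}\le1/t$.

Bounding each of the remaining terms by one gives
$$\sum_{s=1}^t\big|w_s-\mathbb I(J_{s-1}=J_t)\big|\le2t^{1/4}.\tag{10}$$

*Step 3: Expansion of the prediction.* Define
$$N_j=\sum_{s=0}^{t-1}\mathbb I(J_s=j),\qquad\mathbf M_j(t)=\sum_{s=0}^{t-1}\mathbb I(J_s=j)\,\boldsymbol\xi_s.$$
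By (9), $\mathbb E[N_j\mid\mathcal F_0]=t\pi_j+O(1)$, and the martingale $\mathbb E[N_j\mid\mathcal F_s]$ has bounded increments. By Azuma's inequality, $|N_j-t\pi_j|$ and $\|\mathbf M_j(t)\|_2$ are $O(\sqrt t\log t)$ for all $j$, outside an event of negligible probability. For $j=J_t$, inequality (10) now gives
$$\tilde{\mathbf p}_t-\boldsymbol\theta_j=\frac{\mathbf M_j(t)+O(t^{1/4})}{N_j+O(t^{1/4})}=\frac{\mathbf M_j(t)}{t\pi_j}+O(t^{-3/4}).\tag{11}$$
In particular, $b_t\|\hat{\mathbf p}_t-\tilde{\mathbf p}_t\|_\infty\le\gamma/2\le\min_a\hat p_t(a)$. Thus $v_t=0$ and $\mathbf p_t^*=\tilde{\mathbf p}_t$. The expansion (11) then also holds for any $\mathbf p$ that follows $\mathbf p^*$ closely.

*Step 4: The risk.* For $\sum_ad(a)=0$ and small $\mathbf d$, Taylor's formula gives
$$\mathrm{KL}(\boldsymbol\theta_j\,\|\,\boldsymbol\theta_j+\mathbf d)=\tfrac12\sum_ad(a)^2/\theta_j(a)+O(\|\mathbf d\|_2^3).$$
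Let $Q_j(t)=\sum_aM_j(t)(a)^2/\theta_j(a)$, which is at most $Ct^2$. Then
$$R_t(\mathbf p)=\sum_{j=1}^m\frac{\mathbb E[\mathbb I(J_t=j)\,Q_j(t)]}{2t^2\pi_j^2}+O(t^{-5/4}\log t).$$
Set $t'=t-\lceil\log^2t\rceil$. Since $\mathbb E\|\mathbf M_j(t')\|_2=O(\sqrt t)$, we have $\mathbb E|Q_j(t)-Q_j(t')|=O(\sqrt t\log^2t)$. Orthogonality of martingale increments gives
$$\mathbb EQ_j(t')=t'\pi_j\sum_a\big(1-\theta_j(a)\big)=t'\pi_j(W-1).$$
As $Q_j(t')$ is $\mathcal F_{t'}$-measurable, (9) yields
$$\mathbb E[\mathbb I(J_t=j)\,Q_j(t)]=t\pi_j^2(W-1)+O(\sqrt t\log^2t).$$
Summing over $j$ completes the proof. ∎

## D Proof for Individual Sequences

*Proof of Theorem 3.* Divide time into epochs $E_j=\{t:\lfloor\sqrt t\rfloor=j\}$ of length $2j+1$, and let
$$\rho_j=\frac1{4Wb_j^2},\qquad k_j=\lfloor\log b_j\rfloor\ge1,\qquad\sigma_j=\rho_j^{1-2k_j}.$$
For $t\in E_j$, the positional encoding consists of
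$$t,\quad j,\quad\log\rho_j,\quad\log(1-\rho_j),\quad(1-\rho_j)^{-1},\quad\rho_j^{-1},\quad\sigma_j.$$
The scores of the first head in Appendix A, with $\rho$ replaced by $\rho_j$, are still bilinear in the states. The divisions by $1-\rho_j$ and $\rho_j$ become products with stored coordinates. The first block therefore computes $Z_t$ and $Z_{t-1}$ with ratio $\rho_j$. The second block evaluates (1) with query $(Z_t,j)$, keys $(Z_{s-1},\lfloor\sqrt s\rfloor)$ and $\sigma_j$ in place of $\tau_t$.

Let $j$ be large and $t\in E_j$. Call the last $k_j$ tokens the context. By Lemma 1, a key from $E_j$ with the current context has weight at least $\exp(-4W^2\rho_j)=\exp(-W/b_j^2)$. Any other key has weight at most $\exp(-b_j^2)$, and these weights sum to at most $(j+1)^2\exp(-b_j^2)\le1$.

Let $\nu_t(a)$ count the times $u\in E_j$ with $u<t$ that have the current context and satisfy $x_{u+1}=a$. The key at $s=j^2$ is not included in these counts and adds at most one to the denominator. Hence
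$$p_t(a)\ge e^{-W/b_j^2}\,\frac{\nu_t(a)+1/W}{\sum_{a'}\nu_t(a')+3}.$$
Suppose that a context occurs $\nu\ge1$ times in an initial segment of $E_j$, and is followed $\nu_a$ times by $a$. The product of the corresponding fractions is at least
$$\frac{\prod_a\nu_a!}{\nu!}\cdot\frac1{(W\nu)^W(\nu+2)^2}.$$
By the multinomial theorem, the first factor is at least $\prod_ag(a)^{\nu_a}$ for every probability vector $\mathbf g$. If $k_j\ge r$, the excess loss on this segment over any kernel of order $r$ is therefore at most
$$\frac{W(2j+1)}{b_j^2}+CW^{k_j}\log j=O\Big(\frac j{\log^2j}\Big).$$
The finitely many remaining epochs contribute $O(1)$, since $p_t(a)\ge1/(W(t+1))$. Summing over $j\le\sqrt n$ gives the claim. ∎

## E Proofs of the Lower Bounds

For $r\ge1$ and $f:[W]^r\to\{1,2\}$, let $\mathbb P_f$ be the following stationary chain of order $r$. With $\varepsilon=1/(2r)$, after a context $c$ it emits $f(c)$ with probability $(1+\varepsilon)/W$, emits $3-f(c)$ with probability $(1-\varepsilon)/W$, and emits every other token with probability $1/W$. Assumption 1 holds, and for every $c\in[W]^r$,
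$$\mathbb P_f\big(X_{t-r+1}^t=c\mid\mathcal F_{t-r}\big)\ge\Big(\frac{1-\varepsilon}W\Big)^r\ge\frac1{2W^r}.\tag{12}$$

*Proof of Theorem 4(i).* We use Warren's bound in the form given in [12]: if $M\ge d$, then $M$ polynomials of degree at most $q$ in $d$ real variables realize at most $(8eqM/d)^d$ sign vectors.

Fix $t>r$ and write $c=x_{t-r+1}^t$. In each head at position $t$, split the numerator and the denominator into the terms with $s\le t-r$ and the remaining ones. Collect the former partial sums, for all heads and all possible values of $x_t$, in a vector $\boldsymbol\eta\in\mathbb R^d$ with $d=WH(N+1)$. This vector depends only on $x_1^{t-r}$, and $\mathbf p_t$ is a function of $(\boldsymbol\eta,c)$.

Let $g_{\boldsymbol\eta}(c)=1$ if $p_t(1)>p_t(2)$, and $g_{\boldsymbol\eta}(c)=2$ otherwise. For both readouts, this compares two coordinates of $D\mathbf h_t$. For fixed $c$, the value $g_{\boldsymbol\eta}(c)$ is obtained from $\boldsymbol\eta$ by a bounded number of arithmetic operations and comparisons. It is therefore determined by the signs of at most $C$ polynomials of degree at most $C$, where $C$ depends only on the size of the network. By Warren's bound, there are at most $(CW^r)^d$ different functions $g_{\boldsymbol\eta}$.

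By Hoeffding's inequality, a uniformly random $f$ differs from a given function on fewer than $W^r/4$ contexts with probability at most $e^{-W^r/8}$. Choose $r$ such that $(CW^r)^de^{-W^r/8}\le1/2$. This choice does not depend on $t$. For each $t>r$, at least half of all $f$ then differ from every $g_{\boldsymbol\eta}$ on at least $W^r/4$ contexts.

For such an $f$, inequality (12) shows that $g_{\boldsymbol\eta}(c)\ne f(c)$ with probability at least $1/8$. On this event $p_t(f(c))\le p_t(3-f(c))$, so $\|\mathbf G_t-\mathbf p_t\|_1\ge2\varepsilon/W$. Pinsker's inequality gives $R_t\ge1/(16r^2W^2)$. Averaging over the finitely many $f$ and over $t$, some $f$ satisfies
$$\limsup_n\frac1n\sum_{t<n}R_t\ge\frac1{32r^2W^2}.\qquad∎$$

*Proof of Theorem 4(ii).* By induction over the layers, all states are bounded uniformly in $t$ and in the input. Hence all attention weights at position $t$ are $O(1/t)$, and the gated layers are Lipschitz on the relevant bounded sets.

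Change only the token $x_{t-1}$. By causality, the states at positions $s\le t-2$ are unaffected. Suppose that the state at position $t$ has changed by $O(1/t)$ before some attention layer, which is true initially. Then the scores and values for $s\ne t-1$ change by $O(1/t)$, and position $t-1$ has weight $O(1/t)$. The state at position $t$ therefore changes by $O(1/t)$ after the block as well. Both readouts are Lipschitz, so $\mathbf p_t$ changes by $O(1/t)$.

Take $r=2$, and let $f(c_1,c_2)=1$ if $c_1=1$ and $f(c_1,c_2)=2$ otherwise. The true laws after the contexts $(1,1)$ and $(2,1)$ have $\ell^1$-distance $1/W$. Given $\mathcal F_{t-2}$, the prediction error is thus at least $1/(2W)-O(1/t)$ for one of these two contexts. By (12) and Pinsker's inequality, $\liminf_tR_t\ge1/(16W^4)$. ∎
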